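\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\hh}{\hat h}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{lemma}{section}

\title{Mixed diophantine equations and Zilber--Pink with multiplicities on abelian varieties}
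\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theory of Mann and of Conway and Jones constrains the roots of unity in an equation whose other unknowns are rational. We prove the corresponding statement for all intersections of a subvariety $V$ of an abelian variety with algebraic subgroups, when $V$ lies in no proper coset. It follows that, outside finitely many proper subgroups, $V$ meets every algebraic subgroup with multiplicity one. This proves a conjecture of Ballini, Capuano and Ottolini for such $V$, in every dimension. The main tool is a height bound for just likely intersections which needs no hypothesis on $V$.
\end{abstract}

\maketitle

In \cite{DLVZ}, which continues \cite{DVZ}, Dvornicich, Lombardo, Veneziano and Zannier determine the plane lattices containing three angles that are rational multiples of $\pi$. Their problem comes down to an equation in four rational unknowns and three roots of unity. It can be solved because the two kinds of unknowns separate: whatever the rational unknowns are, unless they make the equation trivial, the roots of unity are confined to finitely many proper algebraic subgroups of the torus. This principle goes back to Mann \cite{Mann} and to Conway and Jones \cite{CJ}.

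\medskip

Torsion points are only the first of the special points studied in the theory of unlikely intersections, and one may ask whether the principle holds for all of them. We show that it does on abelian varieties, where the Zilber--Pink conjecture has recently been proved \cite{OAI}. The answer has geometric content, because tangency to a subgroup is itself an equation with rational unknowns, namely the slopes of the subgroup. We obtain in this way a form of the Zilber--Pink statement that controls multiplicities as well as dimensions.

\subsection{Mixed equations}
Let $A\neq0$ be an abelian variety of dimension $g$, and let $V\subseteq A$ be an irreducible subvariety of dimension $d$, both over $\Qb$. We call $V$ \emph{transverse} if it lies in no translate of a proper abelian subvariety. For an irreducible subvariety $Y\subseteq A$, let $\langle Y\rangle$ be the smallest algebraic subgroup containing $Y$, and put $\df Y=\dim\langle Y\rangle-\dim Y$. We say that $Y\subseteq V$ is \emph{$V$-special} if
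\[
\df Y\le g-d.
\]
Every component of the intersection of $V$ with an algebraic subgroup is $V$-special. A point of $V$ is $V$-special when it lies in a subgroup of codimension at least $d$; these are the \emph{just likely} intersections, together with the unlikely ones. For $V=A$ we recover the torsion points.

\begin{theorem}\label{thm:mixed}
Let $V$ be transverse and let $D\ge1$. Let $\varphi_1,\dots,\varphi_N$ be regular functions on a dense open set $U\subseteq V$, linearly independent over $\Qb$. There is a finite union $\Sigma$ of proper algebraic subgroups of $A$ with the following property. If a $V$-special subvariety $Y$ meets $U$, and
\begin{equation}\label{eq:mixed}
x_1\varphi_1+\dots+x_N\varphi_N=0\quad\text{on }Y\cap U
\end{equation}
for some non-zero $x\in\Qb^N$ with $[\Q(x):\Q]\le D$, then $Y\subseteq\Sigma$.
\end{theorem}

For one fixed $x$ this is a case of the Zilber--Pink statement. The content of the theorem is that a single $\Sigma$ serves for all $x$, although the hypersurfaces \eqref{eq:mixed} are in general dense in $V$, and so are the $V$-special points. For example, a non-constant rational function on $V$ cannot take values of bounded degree on a Zariski dense set of $V$-special points.

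Transversality cannot be omitted. If $\gamma$ is a point of infinite order on an elliptic curve $E$, then $V=\{\gamma\}\times E$ lies in no proper subgroup of $E^2$, and the points $(\gamma,n\gamma)$ are $V$-special and defined over one number field.

\subsection{Multiplicities and heights}
We have two further goals.

\medskip

{\it First goal.} The Zilber--Pink statement says that intersections with subgroups almost always have the expected dimension. We show that they are almost always reduced as well.

\begin{theorem}\label{thm:mult}
Let $V$ be transverse. There is a finite union $\Sigma$ of proper algebraic subgroups of $A$ such that, for every algebraic subgroup $B\subseteq A$ and every irreducible component $Y\not\subseteq\Sigma$ of $V\cap B$, the following hold:
\begin{enumerate}
\item $\dim Y=d-\codim B$;
\item at a general point $P\in Y$ the variety $V$ is smooth and $T_PV+T_PB=T_PA$.
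\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:BCO}
Let $V$ be transverse. Consider the smooth points $P\in V$ that lie in an algebraic subgroup $B$ with $\codim B\ge d$ and $T_PV\cap T_PB\ne0$. These points are not Zariski dense in $V$.
\end{corollary}

This is Conjecture 1.3 of Ballini, Capuano and Ottolini \cite{BCO} for transverse subvarieties of abelian varieties over $\Qb$.

\medskip

{\it Second goal.} The height of $V$-special points need not be bounded on any open subset of $V$, as products show. What remains true, for every $V$, is that each such point has a projection of bounded height. Write $\hh$ for an ample N\'eron--Tate height on $A$.

\begin{theorem}\label{thm:height}
Let $V\subseteq A$ be any irreducible subvariety. There are a finite set $\mathcal F$ of non-zero endomorphisms of $A$ and a constant $c$ such that every $V$-special point $P$ satisfies $\hh(f(P))\le c$ for some $f\in\mathcal F$.
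\end{theorem}

\subsection{Earlier work and final comments}
Tangencies with subgroups were first studied by March\'e and Maurin \cite{MM}, for curves in $\mathbb G_m^2$. The paper \cite{BCO} treats all curves in split semiabelian varieties and states the conjecture in higher dimension. There are related results on multiple roots of sparse polynomials \cite{ASZ} and on sections of elliptic surfaces \cite{CDMZ,UU}.

Heights of just likely intersections were bounded for curves by Bombieri, Masser and Zannier \cite{BMZ} and by Viada \cite{Viada}. Habegger \cite{Hab} bounded them in any dimension outside the anomalous locus, which for many transverse varieties is all of $V$. The closest predecessor of Theorem~\ref{thm:height} in such a degenerate situation is the theorem of Amoroso, Masser and Zannier \cite{AMZ} on pencils of subgroups of a torus.

We do not prove the whole conjecture of \cite{BCO}. It also covers subvarieties of non-torsion cosets, where Theorem~\ref{thm:mixed} is false, as well as semiabelian varieties and subvarieties defined over $\C$. We do not treat tori, and our results are not effective.

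\subsection{An application}
Kleiman's theorem makes two subvarieties transverse by a general translation. In a simple abelian variety, almost any endomorphism does the same.

\begin{proposition}
Let $A$ be simple, and let $X,X'\subseteq A$ be irreducible subvarieties of positive dimension. For all but finitely many $\phi\in\End(A)$, every component of $X\cap\phi^{-1}(X')$ other than a torsion point has dimension $\dim X+\dim X'-g$, and $X$ and $\phi^{-1}(X')$ meet transversally at its general point.
\end{proposition}

\begin{proof}
Every non-zero endomorphism of $A$ is an isogeny, so $X\times X'$ is transverse in $A^2$. Apply Theorem~\ref{thm:mult} to it, with $B$ the graph of $\phi$. The set $\Sigma$ is covered by the kernels of finitely many non-zero maps $(P,P')\mapsto f(P)+f'(P')$. For each of them, $f+f'\phi$ is an isogeny for all $\phi$ but at most one. A component killed by an isogeny is a torsion point.
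\end{proof}

\subsection{About the proofs}
Theorem~\ref{thm:height} does not use the Zilber--Pink theorem, but its proof borrows from \cite[\S\S2--3]{OAI} the separation of a sequence of points into scales of heights, the limit projector, and the passage to quotients. The sequence theorem of that paper rules out having \emph{more} relations than dimensions. We must also rule out equality when all the scales are unbounded (Proposition~\ref{prop:key}), and we do so by one step of the method of Vojta \cite{Vojta} and Faltings \cite{Faltings}. Theorem~\ref{thm:mixed} then follows by applying the Zilber--Pink theorem twice to tuples of Galois conjugates. The idea of gaining uniformity from a power of the ambient variety is due to Zilber \cite{Zilber} and Scanlon \cite{Scanlon}.

\section{Notation and conventions}\label{sec:notation}

Varieties are defined over $\Qb\subset\C$ unless we say otherwise, and subvarieties are closed and irreducible. We write $h$ for the absolute logarithmic Weil height. A sum $\sum_v$ runs over the places of a number field containing all the data, with the weights used in the definition of $h$. Arithmetic intersection numbers are normalised in the same way.

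On each abelian variety we fix a symmetric very ample line bundle, and on a product we take the product bundle. Symmetric line bundles always carry their canonical adelic metrics. The N\'eron--Tate height $\hh=\|\cdot\|^2$ extends to $A(\Qb)\otimes\R$.

A \emph{real homomorphism} is an element $f$ of $\Hom(A,A')_\R=\Hom(A,A')\otimes\R$. It acts faithfully on Lie algebras, and $\rk f$ is the rank of this action. It also acts on $A(\Qb)\otimes\R$, with operator norm $O(|f|)$ for any fixed norm $|\cdot|$ on $\Hom(A,A')_\R$. The adjoint $f^*$ with respect to the polarisations is again a real homomorphism. The orthogonal projectors onto $(\ker f)^\perp$ and onto the image of $f$ are polynomials without constant term in $f^*f$ and $ff^*$ respectively, so they are real endomorphisms.

\subsection{Sequences}
Fix a non-principal ultrafilter on the positive integers. The words \emph{almost all}, all limits, and the symbols $O$, $o$ and $\asymp$ refer to it. Thus a sequence with finitely many values is constant almost everywhere, and a sequence of positive numbers is either bounded or tends to infinity. We often omit the index $i$.

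Let $K$ be the ultrapower of $\Qb$. It is an algebraically closed field, and a point of $A(K)$ is a sequence of points of $A(\Qb)$. If $H$ is a real sequence tending to infinity, then
\[
K_H=\{x\in K:\ h(x)=o(H)\}
\]
is an algebraically closed subfield containing $\Qb$. For $P\in A(K)$ we write $\dim(P/K_H)$ for the transcendence degree of $K_H(P)$ over $K_H$.

\subsection{Results that we use}
The first two are taken from the preprint \cite{OAI}.

\begin{theorem}[Zilber--Pink]\label{thm:ZP}
Let $X$ be a closed subset of an abelian variety $G$. There are finitely many proper algebraic subgroups of $G$ such that every subvariety $Y\subseteq X$ with $\df Y<\dim G-\dim X$ lies in one of them.
\end{theorem}

Indeed, we may assume that $X$ is irreducible and in no proper subgroup. Then $Y$ lies in an atypical component of $X\cap\langle Y\rangle$, and $X$ has only finitely many maximal atypical subvarieties by \cite[Theorem 1.1]{OAI}.

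\begin{lemma}[{\cite[\S3.2]{OAI}}, a consequence of Ax's theorem]\label{lem:Ax}
Let $F_\ell\subseteq A_\ell$ be subvarieties of abelian varieties, for $1\le\ell\le t$. Let $\Phi$ be a linear map on $\bigoplus\Lie A_\ell$ which is not injective on the tangent space of $\prod F_\ell$ at any smooth point. Then there are abelian subvarieties $C_\ell\subseteq A_\ell$ such that the images $F'_\ell$ of the $F_\ell$ in $A_\ell/C_\ell$ satisfy
\[
\sum_\ell(\dim F_\ell-\dim F'_\ell)>\rk\Bigl(\Phi\big|_{\bigoplus\Lie C_\ell}\Bigr).
\]
\end{lemma}

\begin{theorem}\label{thm:YZ}
Let $\overline L_1,\overline L_2$ be nef adelic line bundles on an irreducible projective variety of dimension $n$ over a number field.
\begin{enumerate}
\item (Yuan \cite{Yuan}; see \cite[\S5.2]{YZ}.) If $\overline L_1^{\,n+1}>(n+1)\overline L_1^{\,n}\overline L_2$, then some positive multiple of $\overline L_1-\overline L_2$ has a non-zero section of supremum norm at most $1$ at every place.
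\item (Zhang \cite[Theorem 1.10]{Zhang}.) If $L_1$ is ample and the points of $\overline L_1$-height at most $\mu$ are Zariski dense, then $\overline L_1^{\,n+1}\le(n+1)\mu L_1^n$.
\end{enumerate}
\end{theorem}

The \emph{index} of a function at a point of a product, with respect to weights $(d_\ell)$, is the least value of $\sum|\tau_\ell|/d_\ell$ over the multi-indices $(\tau_1,\dots,\tau_t)$ of its non-zero Taylor coefficients. Here $\tau_\ell$ refers to local coordinates on the $\ell$-th factor.

\begin{theorem}[Product theorem, {\cite[\S3]{Faltings}}, \cite{Evertse}]\label{thm:product}
Given $m_1,\dots,m_t\ge1$ and $\theta>0$, there is a constant $c$ with the following property. Let $f\ne0$ be a form on $\prod\PP^{m_\ell}$ with algebraic coefficients and multidegree $(d_\ell)$, where $d_\ell\ge c\,d_{\ell+1}$ and $d_t\ge c$. Suppose that $f$ has index at least $\theta$ at a point $(y_\ell)$, with respect to $(d_\ell)$. Then for some $\ell$ the point $y_\ell$ lies on a subvariety $Z\subsetneq\PP^{m_\ell}$ with
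\[
\deg Z\le c,\qquad d_\ell\,h(Z)\le c\,(d_1+\dots+d_t+h(f)).
\]
\end{theorem}

Here $h(Z)$ may be taken to be the height of the Chow form. The references assume $t\ge2$. For $t=1$, multiply $f$ by a linear form on an extra factor $\PP^1$, and choose on that factor a point of very large height.

\subsection{Outline of the steps}
\begin{itemize}
\item Step 1: Split a sequence of points into parts whose heights grow at different rates. This reduces Theorem~\ref{thm:height} to an inequality between a rank and a dimension (Section~\ref{sec:scales}).
\item Step 2: Prove this inequality (Section~\ref{sec:key}).
\item Step 3: Show that solutions of \eqref{eq:mixed} have a projection which is still special and has bounded degree. Step 1 and Northcott's theorem then give Theorem~\ref{thm:mixed} (Section~\ref{sec:Galois}).
\item Step 4: Write non-transversality as an equation \eqref{eq:mixed} (Section~\ref{sec:mult}).
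\end{itemize}

\section{Scales of heights}\label{sec:scales}

\begin{definition}
Let $A\ne0$ and $H\to\infty$. A point $P\in A(K)$ is \emph{balanced of size $H$} if $\hh(f(P))\asymp H$ for every non-zero homomorphism $f$ from $A$ to an abelian variety.
\end{definition}

For every non-zero $f\colon A\to A'$ there is $f'\colon A'\to A$ with $f'f\ne0$. In conditions of this kind it is therefore enough to consider endomorphisms.

\begin{lemma}\label{lem:scales}
Let $A\ne0$, and let $P\in A(K)$ satisfy $\hh(f(P))\to\infty$ for every non-zero $f\in\End(A)$. Then there is an isogeny $A\to A_1\times\dots\times A_t$ sending $P$ to $(P_1,\dots,P_t)$, where $P_\ell$ is balanced of size $H_\ell$ and $H_\ell=o(H_{\ell+1})$.
\end{lemma}

\begin{proof}
Put $H=\hh(P)$. The endomorphisms $f$ with $\hh(f(P))=o(H)$ form a finitely generated group. Let $B$ be the identity component of their common kernel. The image $P'$ of $P$ in $A/B$ has height $o(H)$, so $B\ne0$.

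Choose $p\colon A\to B$ restricting to an isogeny on $B$. Then $A\to A/B\times B$ is an isogeny. The point $p(P)$ is balanced of size $H$, since otherwise some endomorphism in our group would be non-zero on $B$. If $A/B\ne0$, repeat the argument with $P'$.
\end{proof}

The following proposition is proved in the next section.

\begin{proposition}\label{prop:key}
Let $A=A_1\times\dots\times A_t$ with $t\ge1$. Let $P_\ell\in A_\ell(K)$ be balanced of size $H_\ell$, with $H_\ell=o(H_{\ell+1})$. Put
\[
K_\ell=K_{H_\ell},\qquad m_\ell=\dim(P_\ell/K_\ell),\qquad q=\bigl(P_1/\sqrt{H_1},\dots,P_t/\sqrt{H_t}\bigr).
\]
If a real homomorphism $\Phi\in\Hom(A,A')_\R$ satisfies $\|\Phi(q)\|\to0$, then
\[
\rk\Phi<m_1+\dots+m_t.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Suppose that the theorem is false. Since $\End(A)$ is countable, there is a sequence $P=(P^{(i)})$ of $V$-special points with $\hh(f(P))\to\infty$ for every non-zero $f\in\End(A)$. Isogenies preserve $V$-special points, so we may assume that $A=\prod A_\ell$ and $P=(P_1,\dots,P_t)$ are as in Lemma~\ref{lem:scales}. The field $K_\ell$ contains the coordinates of $P_1,\dots,P_{\ell-1}$. Hence
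\[
m_1+\dots+m_t\le\operatorname{trdeg}_{\Qb}\Qb(P)\le d.
\]

For almost all $i$, the point $P^{(i)}$ lies in a subgroup of a fixed codimension $r\ge d$. So it is killed by an endomorphism $f_i$ of rank $r$. The real endomorphism $f_i'=f_i\circ\diag(\sqrt{H_1},\dots,\sqrt{H_t})$ has rank $r$ and kills $q$. The orthogonal projector $\Phi_i$ onto $(\ker f'_i)^\perp$ is a polynomial without constant term in $(f_i')^*f_i'$, so it kills $q$ too.

The $\Phi_i$ are bounded in $\End(A)_\R$, and their limit $\Phi$ is an orthogonal projector of rank $r$. Since $\|q\|$ is bounded, $\|\Phi(q)\|=\|(\Phi-\Phi_i)(q)\|\to0$. Proposition~\ref{prop:key} gives $r<\sum m_\ell\le d$, a contradiction.
\end{proof}

\section{The inequality between rank and dimension}\label{sec:key}

We prove Proposition~\ref{prop:key} by induction on $\dim A$. Put $n=\sum m_\ell$, and suppose that $\rk\Phi\ge n$. Each $m_\ell$ is positive, since $\hh(P_\ell)\asymp H_\ell$. We write $L_\ell$, $L$ and $L'$ for the fixed line bundles on $A_\ell$, $A$ and $A'$.

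Let $F_\ell$ be the smallest subvariety of $A_\ell$ defined over $K_\ell$ and containing $P_\ell$. By \L o\'s's theorem it is given by a sequence of subvarieties over $\Qb$, of dimension $m_\ell$ and constant degree, passing through the terms of $P_\ell$. We denote these by $F_\ell$ as well, and put $F=\prod F_\ell$.

Subvarieties of a given degree have only finitely many homology classes, so the class of $F_\ell$ is the same for almost all $i$. Let $\omega'$ be the invariant form representing $c_1(L')$. For $\psi\in\Hom(A,A')_\R$, the number
\[
I(\psi)=\int_F(\psi^*\omega')^n\ \ge0
\]
is thus independent of $i$, and it is a polynomial in $\psi$. It vanishes exactly when $\psi$ is injective on no tangent space of $F$ at a smooth point.

\subsection{The case $I(\Phi)=0$}
Apply Lemma~\ref{lem:Ax} for one value of $i$, and let $C=\prod C_\ell$, which is non-zero. The dimension $m'_\ell$ of the image of $F_\ell$ in $A_\ell/C_\ell$ is determined by the homology class of $F_\ell$. So it is the same for almost all $i$, and $m'_\ell=\dim(P'_\ell/K_\ell)$, where $P'_\ell$ is the image of $P_\ell$. If $A_\ell/C_\ell\ne0$, then $P'_\ell$ is balanced of size $H_\ell$.

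Let $\rho\in\End(A')_\R$ be the orthogonal projector with kernel $\Phi(\Lie C)$. By Poincar\'e reducibility, $\rho\Phi$ factors through a real homomorphism $\Phi'$ on $A/C$. The image $q'$ of $q$ satisfies $\|\Phi'(q')\|\to0$, and
\[
\rk\Phi'=\rk\Phi-\rk(\Phi|_{\Lie C})>n-\sum(m_\ell-m'_\ell)=\sum m'_\ell.
\]
In particular $A/C\ne0$. After discarding the zero factors of $A/C$, this contradicts the induction hypothesis.

\medskip

From now on $I(\Phi)>0$. We shall find a non-trivial equation for some $P_\ell$ on $F_\ell$ with coefficients in $K_\ell$, against the definition of $F_\ell$.

\subsection{Coordinates}
Fix $\ell$, and write $m=m_\ell$. Choose a basis $x_0,x_1,\dots$ of $H^0(A_\ell,L_\ell)$ over $\Qb$, independent of $i$, such that $x_0(P_\ell)\ne0$ and $x_0,\dots,x_m$ have no common zero on $F_\ell$. A general basis will do. Then
\[
\pi_\ell=(x_0:\dots:x_m)\colon F_\ell\to\PP^m
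\]
is finite. It is \'etale at $P_\ell$, because $P_\ell$ is a generic point of $F_\ell$ over $K_\ell$. Thus $x_1/x_0,\dots,x_m/x_0$ give local coordinates at $P_\ell$.

For $j>m$ let $R_j$ be the minimal polynomial of $x_j$ over $K_\ell[x_0,\dots,x_m]$, in the homogeneous coordinate ring of $F_\ell$. It is monic and homogeneous, and $\partial R_j/\partial x_j$ does not vanish at $P_\ell$. Let $\eta_\ell$ be $1$ plus the sum of the heights of the coefficients of all the $R_j$. Then $\eta_\ell=o(H_\ell)$.

\begin{lemma}\label{lem:coord}
\leavevmode
\begin{enumerate}
\item There are numbers $\kappa_{\ell,v}\ge1$ with $\sum_v\log\kappa_{\ell,v}=O(\eta_\ell)$ such that
\[
\max_j|x_j|_v\le\kappa_{\ell,v}\max_{j\le m}|x_j|_v\qquad\text{on }F_\ell(\C_v).
\]
\item Fix numbers $0<\rho_v\le1$, indexed by the places of a fixed number field and equal to $1$ for all but finitely many $v$. There are radii $0<r_{\ell,v}\le1$ with $\sum_v\log r_{\ell,v}^{-1}=O(H_\ell)$ and with the following property. The branch of $\pi_\ell^{-1}$ through $P_\ell$ is analytic on the open $v$-adic polydisc of radius $r_{\ell,v}$ about $\pi_\ell(P_\ell)$, and on this branch every $x_j/x_0$ differs from its value at $P_\ell$ by less than $\rho_v$.
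\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the usual bound for the roots of the monic polynomials $R_j$.

For (2), let $u$ be the vector of local coordinates, centred at $P_\ell$, and let $w$ be $x_j/x_0$ minus its value at $P_\ell$. Dividing the equation $R_j=0$ by the coefficient of $w$, we put it in the form $w=R(u,w)$. Here $R$ has bounded degree, has no constant term and no term $cw$, and has coefficients of height $O(H_\ell)$.

Let $\Theta_v\ge1$ be the maximum of $1$ and the absolute values of these coefficients, over all $j$. Take $r_{\ell,v}=c_v\rho_v\Theta_v^{-2}$, where $c_v=1$ at finite places and $c_v$ is a small constant at infinite ones. For $|u|_v<r_{\ell,v}$, the map $w\mapsto R(u,w)$ is a contraction of the disc of radius $\Theta_v|u|_v$ if $v$ is finite, and of a fixed multiple of that radius if $v$ is infinite. Its fixed point is the required branch.
\end{proof}

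\subsection{A small section}
Put $T=H_t^2$ and
\[
b_\ell=\bigl\lfloor\sqrt{T/H_\ell}\bigr\rfloor,\qquad a_\ell=b_\ell^2,\qquad \beta=\diag(b_1,\dots,b_t)\in\End(A),\qquad E=\sum_\ell a_\ell\eta_\ell .
\]
Then
\begin{equation}\label{eq:weights}
a_t\to\infty,\qquad a_\ell H_\ell/T\to1,\qquad a_{\ell+1}=o(a_\ell),\qquad a_1\le E=o(T).
\end{equation}
Fix a neighbourhood of $\Phi$ and an integer $c_1$ such that $I(\psi)\ge I(\Phi)/2$ and $c_1L-\psi^*L'$ is ample for all $\psi\in\Hom(A,A')\otimes\Q$ in this neighbourhood. For such a $\psi$ consider the symmetric $\Q$-line bundles
\[
\cN=\beta^*L=\sum a_\ell L_\ell,\qquad \cM=\beta^*\psi^*L'.
\]

\begin{lemma}\label{lem:section}
There is a rational number $\varepsilon>0$, independent of $\psi$ and $i$, with the following property. For almost all $i$ there are an integer $e\ge1$ and non-zero sections
\[
s\in H^0\bigl(F,e(\cM-\varepsilon\cN)\bigr),\qquad s'\in H^0\bigl(F,e((c_1+\varepsilon)\cN-\cM)\bigr)
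\]
whose supremum norms are at most $1$ at the finite places and at most $\exp(eE)$ at the infinite places.
\end{lemma}

\begin{proof}
All intersection numbers are taken on $F$, and the implied constants in this proof do not depend on $\psi$. Multiplication by $b$ acts on homology of degree $2m$ as $b^{2m}$. With $\Pi=\prod a_\ell^{m_\ell}$ we therefore have
\[
\cM^n=I(\psi)\,\Pi\ge\tfrac12I(\Phi)\,\Pi,\qquad \cN^n=O(\Pi).
\]
The points of $F_\ell$ at which the $x_j/x_0$ with $j\le m_\ell$ are roots of unity are Zariski dense. They have height $O(\eta_\ell)$ by Lemma~\ref{lem:coord}(1). So $F$ has a dense set of points of $\cN$-height $O(E)$, and Theorem~\ref{thm:YZ}(2) gives $\overline\cN^{\,n+1}=O(E\Pi)$. The adelic bundles $\overline\cM$, $\overline\cN$ and $c_1\overline\cN-\overline\cM$ are nef, whence
\[
\overline\cM^{\,n+1}\ge0,\qquad \overline\cM^{\,n}\overline\cN=O(E\Pi),\qquad \cM^{n-1}\cN=O(\Pi).
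\]
Let $\overline\cM(E)$ be $\overline\cM$ with its archimedean norms multiplied by $\exp(-E)$. It is nef, and
\begin{align*}
\overline\cM(E)^{n+1}&=\overline\cM^{\,n+1}+(n+1)E\,\cM^n\ge\tfrac{n+1}2I(\Phi)E\Pi,\\
\overline\cM(E)^{n}\,\overline\cN&=\overline\cM^{\,n}\overline\cN+nE\,\cM^{n-1}\cN=O(E\Pi).
\end{align*}
For $\varepsilon$ small enough, Theorem~\ref{thm:YZ}(1) applies to $\overline\cM(E)$ and $\varepsilon\overline\cN$, and provides $s$.

The bundle $(c_1+\varepsilon)\cN-\cM$ is ample and its metric is nef. After the same twist by $E$ it has positive arithmetic self-intersection, so Theorem~\ref{thm:YZ}(1) with $\overline L_2=0$ provides $s'$. Taking powers, we may use the same $e$ for both sections, and we may make $e$ as divisible as we wish.
\end{proof}

Let $P=(P_1,\dots,P_t)$, and let $c_2=\lim\|q\|^2$, which is finite and positive. By \eqref{eq:weights} we have $\|\beta(P)/\sqrt T-q\|\to0$. Hence
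\[
\hh_{\cN}(P)/T\to c_2,\qquad \lim\hh_{\cM}(P)/T=\lim\|\psi(q)\|^2=O(|\psi-\Phi|^2).
\]
We now \emph{fix} $\psi$ so close to $\Phi$ that, for almost all $i$,
\begin{equation}\label{eq:negative}
\varepsilon\hh_{\cN}(P)-\hh_{\cM}(P)\ge\tfrac12\varepsilon c_2T.
\end{equation}
From here on, constants may depend on $\psi$, but not on $i$ or $e$.

\subsection{The index}

\begin{lemma}\label{lem:index}
There is $\theta>0$ such that, for almost all $i$, the section $s$ has index at least $\theta$ at $P$ with respect to $(ea_\ell)$.
\end{lemma}

\begin{proof}
By the theorem of the cube there are symmetric $\Q$-line bundles $\cM_{\ell j}$ on $A$, independent of $i$, such that
\[
\cM-\varepsilon\cN=\sum_{\ell\le j}b_\ell b_j\,\cM_{\ell j}.
\]
This is an isometry for the canonical metrics. Note that $b_\ell b_j\le a_1$.

Write a multiple of each $\cM_{\ell j}$ as a difference of two very ample bundles. The canonical metric differs from the metric given by the two projective embeddings by a bounded amount at each place, and by nothing at all but finitely many places. The embeddings are Lipschitz for the $v$-adic projective distance, with constant $1$ at all but finitely many places. Near a given point we may trivialise a very ample bundle by the coordinate that is largest at that point.

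It follows that there are numbers $\rho_v$ as in Lemma~\ref{lem:coord}(2), and numbers $\gamma_v\ge0$ which vanish for all but finitely many $v$, all independent of $i$, with the following property. On the product of the $v$-adic branches given by that lemma, $e(\cM-\varepsilon\cN)$ has a nowhere vanishing section whose logarithmic norm varies by at most $\gamma_vea_1$.

Let $\tau=(\tau_\ell)$ be a multi-index realising the index $\iota$ of $s$ at $P$. The Taylor coefficients of smaller index vanish. So the coefficient of order $\tau$ defines a non-zero algebraic element $\xi$ of the fibre of $e(\cM-\varepsilon\cN)$ at $P$, independent of the trivialisation. Cauchy's inequality gives
\[
\log\|\xi\|_v\le\log\sup\|s\|_v+\gamma_vea_1+\sum_\ell|\tau_\ell|\log r_{\ell,v}^{-1}.
\]
Summed over $v$, the left-hand side equals $e(\varepsilon\hh_\cN(P)-\hh_\cM(P))$. Using \eqref{eq:negative} and then \eqref{eq:weights}, we obtain
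\[
\tfrac12\varepsilon c_2\,eT\le eE+O(ea_1)+O\Bigl(\sum_\ell|\tau_\ell|H_\ell\Bigr)=o(eT)+O(\iota\,eT).
\]
Thus $\iota$ is bounded below by a positive constant.
\end{proof}

\subsection{An equation of small height}
Let $\pi=\prod\pi_\ell\colon F\to\prod\PP^{m_\ell}$. It is finite, and its degree $\delta$ is independent of $i$. The product $ss'$ is a non-zero section of $c_1e\cN=\pi^*\mathcal O(c_1ea_1,\dots,c_1ea_t)$. Its norm under $\pi$ is a non-zero form $f$ of multidegree $d_\ell=\delta c_1ea_\ell$.

At a general point of the $v$-adic unit polydisc, the value of $f$ is a product of $\delta$ values of $ss'$. By Lemma~\ref{lem:coord}(1),
\[
\log|f|_v\le\delta\Bigl(\log\sup\|ss'\|_v+c_1e\sum_\ell a_\ell(\log\kappa_{\ell,v}+\gamma'_v)\Bigr)
\]
on that polydisc. Here $\gamma'_v$ compares the canonical and the standard metrics on the $L_\ell$, and vanishes for all but finitely many $v$. The same bound holds for the coefficients of $f$, so $h(f)=O(eE)$.

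A section divides the pull-back of its norm, and each $\pi_\ell$ is \'etale at $P_\ell$. By Lemma~\ref{lem:index}, $f$ has index at least $\theta/(\delta c_1)$ at $\pi(P)$ with respect to $(d_\ell)$. By \eqref{eq:weights}, Theorem~\ref{thm:product} applies for almost all $i$. Hence, for some $\ell$, the point $\pi_\ell(P_\ell)$ lies on a subvariety $Z\subsetneq\PP^{m_\ell}$ of bounded degree with
\[
h(Z)=O(E/a_\ell)=o(H_\ell).
\]
The Chow form of $Z$, suitably normalised, has its coefficients in $K_\ell$. So $\pi_\ell(P_\ell)$ has transcendence degree less than $m_\ell$ over $K_\ell$. As $\pi_\ell$ is finite and defined over $K_\ell$, the same holds for $P_\ell$. This contradicts the definition of $m_\ell$, and proves Proposition~\ref{prop:key}. \qed

\section{Conjugates of a solution}\label{sec:Galois}

We prove Theorem~\ref{thm:mixed}. Fix a number field $k$ over which $A$, $V$, $U$, the $\varphi_j$ and all endomorphisms of $A$ are defined. All abelian subvarieties of $A$ are then defined over $k$. Every proper algebraic subgroup of an abelian subvariety $G\subseteq A^N$ is killed by a homomorphism $A^N\to A$ that does not kill $G$. We give Galois groups their Haar probability measure.

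Suppose that the theorem is false. There are countably many algebraic subgroups, so we can find $V$-special subvarieties $Y_i$, satisfying \eqref{eq:mixed} for vectors $x^{(i)}$, such that each proper subgroup contains only finitely many $Y_i$. If $X\subsetneq V$ is closed, then $\df Y_i\le g-d<g-\dim X$. Theorem~\ref{thm:ZP} therefore shows that
\begin{equation}\label{eq:generic}
\text{each proper closed subset of $V$ contains only finitely many $Y_i$.}
\end{equation}

Let $\mathfrak a$ be the set of $f\in\End(A)$ such that, for almost all $i$, the image $f(Y_i)$ is a single point, of degree over $k$ bounded independently of $i$. It is a subgroup of $\End(A)$.

\begin{lemma}\label{lem:nonzero}
We have $\mathfrak a\ne0$.
\end{lemma}

\begin{proof}
Let $X\subseteq V^N$ be the closure of the set of $(R_1,\dots,R_N)\in U^N$ with $\det(\varphi_j(R_l))=0$. The $\varphi_j$ are linearly independent, so $X\ne V^N$. Thus $X$ has codimension greater than $N(g-d)$ in $A^N$.

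Let $k_i=k(x^{(i)})$, and take $\sigma_1,\dots,\sigma_N\in\Gal(\Qb/k_i)$. All the conjugates $\sigma_lY_i$ satisfy \eqref{eq:mixed} with the same vector $x^{(i)}$. So the product $\sigma_1Y_i\times\dots\times\sigma_NY_i$ lies in $X$, and its defect is at most $N(g-d)$. By Theorem~\ref{thm:ZP}, it is killed by one of finitely many non-zero homomorphisms
\[
(R_1,\dots,R_N)\mapsto f_1(R_1)+\dots+f_N(R_N).
\]
The list of these homomorphisms does not depend on $i$ or on the $\sigma_l$. Let $\nu$ be its length.

One homomorphism in the list works, for almost all $i$, on a set of tuples $(\sigma_l)$ of measure at least $1/\nu$. Choose $j$ with $f_j\ne0$. Then $f_j(Y_i)$ is a point. On our set of tuples, its conjugate under $\sigma_j$ is determined by the other $\sigma_l$. Hence $f_j(Y_i)$ has degree at most $\nu$ over $k_i$, and $f_j\in\mathfrak a$.
\end{proof}

Let $C$ be the identity component of the common kernel of the elements of $\mathfrak a$, and let $\pi\colon A\to A_1=A/C$ be the quotient map. By Lemma~\ref{lem:nonzero}, $A_1\ne0$. A finite set of generators of $\mathfrak a$ induces a homomorphism with finite kernel from $A_1$ to a power of $A$. Therefore, for almost all $i$,
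\[
Q_i=\pi(Y_i)
\]
is a point of bounded degree. Put $V_1=\pi(V)$, $g_1=\dim A_1$ and $d_1=\dim V_1$.

A projection of a special point is in general not special. The next lemma uses the fact that $A_1$ is the largest quotient on which the degrees are bounded.

\begin{lemma}\label{lem:special}
For almost all $i$ the point $Q_i$ is $V_1$-special.
\end{lemma}

\begin{proof}
Suppose instead that $\dim\langle Q_i\rangle>g_1-d_1$ for almost all $i$. Let
\[
G=\{(R,R')\in A^2:\ \pi(R)=\pi(R')\}\cong A\times C,
\]
an abelian variety of dimension $2g-g_1$. Let $V_1^\circ\subseteq V_1$ be a dense open set over which the fibres of $V\to V_1$ have dimension $d-d_1$. By \eqref{eq:generic} it contains almost all $Q_i$. Let $X\subseteq G$ be the closure of the set of $(R,R')\in V^2$ with $\pi(R)=\pi(R')\in V_1^\circ$. Then $\dim X\le2d-d_1$, so
\[
\dim G-\dim X\ge2(g-d)-(g_1-d_1).
\]

Let $B_i$ be an algebraic subgroup defined over $k$ that contains $\langle Y_i\rangle$ and has the same dimension. One may take the identity component of $\langle Y_i\rangle$ plus a suitable torsion subgroup $A[n]$. For $\sigma\in\Gal(\Qb/k(Q_i))$, the product $Y_i\times\sigma Y_i$ lies in $X$ and in the group $B_i^2\cap G$. This group has dimension $2\dim B_i-\dim\pi(B_i)$, and $Q_i\in\pi(B_i)$. Hence
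\[
\df(Y_i\times\sigma Y_i)\le2(g-d)-\dim\langle Q_i\rangle<\dim G-\dim X.
\]
By Theorem~\ref{thm:ZP}, $Y_i\times\sigma Y_i$ is killed by one of finitely many homomorphisms $(R,R')\mapsto f(R)+f'(R')$, each non-zero on $G$. Their list does not depend on $i$ or $\sigma$. We reach a contradiction by showing that, for each of them, the set $S_i$ of those $\sigma$ for which it kills $Y_i\times\sigma Y_i$ has measure tending to $0$.

If $f'(C)=0$, the homomorphism equals $(R,R')\mapsto(f+f')(R)$ on $G$, so $f+f'\ne0$. Only finitely many $Y_i$ lie in $\ker(f+f')$. Thus $S_i$ is empty for large $i$.

If $f'(C)\ne0$, then $f'\notin\mathfrak a$. For $S_i$ to be non-empty, $f(Y_i)$ and $f'(Y_i)$ must be points. If this happens for almost all $i$, then the degree of $f'(Y_i)$ tends to infinity, over $k$ and hence over $k(Q_i)$. Every $\sigma\in S_i$ sends $f'(Y_i)$ to $-f(Y_i)$. So the measure of $S_i$ is at most the reciprocal of that degree.
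\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:mixed}]
Apply Theorem~\ref{thm:height} to $V_1\subseteq A_1$. By Lemma~\ref{lem:special}, there is a non-zero $f\in\End(A_1)$ such that $f(Q_i)$ has bounded height for almost all $i$. These points also have bounded degree. By Northcott's theorem infinitely many of them coincide, so infinitely many $Y_i$ lie in one fibre of $f\pi$. By \eqref{eq:generic} this fibre contains $V$. Since $f\pi\ne0$, this contradicts the transversality of $V$.
\end{proof}

\section{Tangency as a mixed equation}\label{sec:mult}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $k$ be a number field over which $A$, $V$ and all endomorphisms of $A$ are defined. Choose a smooth dense open set $U\subseteq V$ and a nowhere vanishing $d$-form $\Omega$ on $U$, both over $k$. As $\alpha$ runs over the invariant $d$-forms on $A$ defined over $k$, the functions $\alpha|_U/\Omega$ form a finite-dimensional $k$-vector space. Let $\varphi_1,\dots,\varphi_N$ be a basis of it. These functions are also linearly independent over $\Qb$.

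Let $B$ be an algebraic subgroup of codimension $r$, and let $Y$ be a component of $V\cap B$. Then $\dim Y\ge d-r$, and $Y$ is $V$-special. If $\dim Y>d-r$, then $\df Y<g-d$. If $Y\subseteq V\setminus U$, then $\df Y<g-\dim(V\setminus U)$. In both cases Theorem~\ref{thm:ZP} places $Y$ in one of finitely many proper subgroups.

Assume therefore that $\dim Y=d-r$ and that $Y$ meets $U$. A fibre of $V\to A/B$ has a component of dimension $d-r$, so this map is dominant. The space $\Lie B$ is defined over $k$; let $\alpha_1,\dots,\alpha_r$ be invariant $1$-forms over $k$ spanning its annihilator. By dominance, $\alpha_1\wedge\dots\wedge\alpha_r$ is not identically zero on $U$. Invariant forms span the cotangent spaces of $U$, so there are further invariant $1$-forms $\alpha_{r+1},\dots,\alpha_d$ over $k$ such that
\[
(\alpha_1\wedge\dots\wedge\alpha_d)|_U=(x_1\varphi_1+\dots+x_N\varphi_N)\,\Omega\qquad\text{with }x\in k^N\setminus\{0\}.
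\]
If $P\in Y\cap U$ and $T_PV+T_PB\ne T_PA$, then $\alpha_1,\dots,\alpha_r$ are linearly dependent on $T_PV$, and so $\sum x_j\varphi_j(P)=0$. Transversality is an open condition. Hence, if (2) fails for $Y$, then $Y$ satisfies \eqref{eq:mixed}. Theorem~\ref{thm:mixed}, with $D=[k:\Q]$, places it in one of finitely many proper subgroups, independent of $B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BCO}]
Let $\Sigma$ be as in Theorem~\ref{thm:mult}. It does not contain $V$. Suppose that $P\in(V\cap B)\setminus\Sigma$ with $\codim B\ge d$. By (1), $\codim B=d$ and $\{P\}$ is a component of $V\cap B$. By (2), the spaces $T_PV$ and $T_PB$ span $T_PA$. Their dimensions are complementary, so they meet only in $0$.
\end{proof}

\end{document}
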